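\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\lloc}{L_{\loc}}
\newcommand{\vbn}{\mathcal{V}}
\newcommand{\mcomp}{C_{c}^{\infty}(M)}
\newcommand{\vcomp}{C_{c}^{\infty}(\mathcal{V})}
\newcommand{\bo}{\nabla^{\dagger}\nabla}

\begin{document}

\title[Non-semibounded covariant Schr\"odinger operators]{A short proof of self-adjointness for non-semibounded covariant Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milatovic proved two self-adjointness theorems for a covariant Schr\"odinger operator $\bo+V$ with a singular potential on a Riemannian manifold, assuming the form inequality $\varepsilon\bo+V\geq -q$. The first treats $\varepsilon<1$ by elliptic estimates. The second treats $\varepsilon=1$ and radial $q$ by means of the wave equation. We derive both from one elementary estimate, obtained by applying the form inequality to a deficiency element multiplied by a cut-off function and an oscillating phase. The same argument allows $\varepsilon=1$ in the first theorem, and it improves the conclusion of the second from ``at most one self-adjoint extension'' to essential self-adjointness.
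\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\subsection{Motivation of the problem}
A classical particle with Hamiltonian $|p|^2-q(x)$, where $q\geq1$, moves with speed of order $q^{1/2}$. It therefore cannot escape from a Riemannian manifold $(M,g)$ in finite time if the metric $q^{-1}g$ is complete. The quantum counterpart of this statement is the essential self-adjointness of $H_V=\bo+V$ on smooth compactly supported sections of a Hermitian bundle over $M$. When $V$ is singular, it is natural to replace the pointwise bound $V\geq -q$ by the quadratic form inequality
\begin{equation}\label{E:eps}
\varepsilon\|\nabla v\|^2+(Vv,v)\geq-(qv,v),\qquad v\in\vcomp,
\end{equation}
where $0\leq\varepsilon\leq1$. This hypothesis is weakest when $\varepsilon=1$.

\subsection{Earlier work}
For $\varepsilon<1$, criteria based on~(\ref{E:eps}) originate with Rofe-Beketov~\cite{RB}; see also Kalf and Rofe-Beketov~\cite{KRB}. Following the work of Oleinik~\cite{Oleinik} on manifolds, Braverman, Milatovic and Shubin proved such a criterion for operators $D^*D+V$ on vector bundles (Theorem~2.7 in~\cite{bms}). They left open whether it holds for $\varepsilon=1$.

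For $\varepsilon=1$ and constant $q$ one has the semibounded theory of Wienholtz~\cite{Wienholtz}, Simader~\cite{Simader}, Brezis~\cite{Brezis} and Shubin~\cite{Shubin}. Growing radial $q$ were treated with the wave equation by Kato~\cite{Kato}, Chernoff~\cite{Chernoff} and Orochko~\cite{Orochko}. For elliptic operators in Euclidean domains, Brusentsev~\cite{Brusentsev} gave conditions reducing the non-semibounded problem to a semibounded one. We have not compared his hypotheses with ours, and we make no claim of priority in that setting.

Our subject is the two main results of Milatovic~\cite{Mil}. Theorem~2.2 there concerns $\varepsilon<1$. Its proof uses a form core theorem and the Lax--Milgram theorem to obtain local regularity, and then a weighted gradient estimate as in~\cite{bms}. Theorem~2.7 there concerns $\varepsilon=1$ and radial $q$. Its proof uses finite propagation speed, Friedrichs extensions on balls, and Vul's uniqueness theorem for cosine transforms~\cite{Vul}. It shows that there is at most one self-adjoint extension.

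\subsection{A discussion of the proof}
We obtain both results from Theorem~\ref{T:main} below, whose proof needs none of these tools. Suppose that $H_Vu=\pm iu$ with $u\in L^2$. Up to sign, the current $J_u=\IM\langle\nabla u,u\rangle$ has divergence $|u|^2$, so we have to show that no current escapes to infinity. The elliptic method bounds $J_u$ through $\|q^{-1/2}\nabla u\|$, and estimating this norm is what requires $\varepsilon<1$.

We bound the current directly. Multiplying a section by $e^{i\lambda\rho}$, where $\rho$ is a distance function for $q^{-1}g$, changes its energy by a quadratic polynomial in $\lambda$. The linear coefficient of this polynomial is the current in the direction $d\rho$, so a lower bound for the energy controls that current. The right frequency is $\lambda\approx q$. We therefore use $\lambda=e^j$ on the set where $q\approx e^j$ and sum over $j$.

Several ingredients are known. The duality step in Lemma~\ref{L:local} is an abstract form of Simader's argument~\cite{Simader} (see section~5.2 of~\cite{Shubin}), and the idea of assuming self-adjointness only locally comes from~\cite{Simader,Brezis}. The identity behind Lemma~\ref{L:current} reduces, for zero phase, to the Wienholtz (or IMS) localization formula. Bounding a commutator by completing a square, which is what the phase does, is familiar from the theorem of Faris and Lavine~\cite{FL}. Our contribution is to combine the phase with a partition according to the size of $q$.

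\subsection{Organization of the paper}
The results are stated in section~\ref{S:res}. Section~\ref{S:lemmas} contains two lemmas, and section~\ref{S:main} the proof of Theorem~\ref{T:main}. In sections~\ref{S:cor} and~\ref{S:radial} we check that the hypotheses of~\cite{Mil} imply ours. The appendix states the one non-textbook result that we quote. It is also used in~\cite{Mil}, and it plays no role in Theorem~\ref{T:main} or Corollary~\ref{C:first}.

\section{Results}\label{S:res}

\subsection{Notations}
Throughout, $(M,g)$ is a connected smooth Riemannian manifold without boundary, with distance $d_g$, volume measure $d\mu$ and non-negative Laplacian $\Delta$. We fix $x_0\in M$ and put $r(x):=d_g(x_0,x)$. Lengths and inner products of covectors always refer to $g$.

Let $\vbn\to M$ be a Hermitian vector bundle with a Hermitian covariant derivative $\nabla$, whose formal adjoint is $\nabla^{\dagger}$. We write $\langle\cdot,\cdot\rangle$ for fiberwise inner products, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm. Inner products are linear in the first argument. The Sobolev space $W^{1,2}(\vbn)$ carries the norm $\|v\|_1:=(\|\nabla v\|^2+\|v\|^2)^{1/2}$. For $u\in W^{1,2}_{\loc}(\vbn)$, the \emph{current} of $u$ is the real, locally integrable $1$-form
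\[
J_u(X):=\IM\langle\nabla_Xu,u\rangle .
\]

A \emph{potential} is a fiberwise self-adjoint section $V\in\lloc^2(\End\vbn)$. We set $H_V:=\bo+V$ and $H_{\max}:=(H_V|_{\vcomp})^*$, and we write $H_Vu$ for $H_{\max}u$. The symmetric operator $H_V|_{\vcomp}$ is essentially self-adjoint if and only if $\ker(H_{\max}\mp i)=\{0\}$ for both signs.

\subsection{Statements of results}
As in~\cite{Mil}, let $\mathscr{M}$ be the class of functions $q\colon M\to[1,\infty)$ such that $q^{-1/2}$ is Lipschitz with respect to $d_g$, with some constant $L$, and the metric $g_q:=q^{-1}g$ is complete. By the Hopf--Rinow theorem for length spaces (Theorem~2.5.28 in~\cite{BBI}), completeness means that closed $g_q$-balls are compact. It implies the completeness of $g$.

Our local hypothesis on a potential $V$ is the following.
\begin{enumerate}
\item[(LS)] Each point of $M$ has an open neighborhood $U$ on which $V$ agrees with a potential $W$ such that $H_W|_{\vcomp}$ is essentially self-adjoint and, for some $0<\delta\leq1$ and $C\in\mathbb{R}$,
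\[
(H_Wv,v)\geq\delta\|\nabla v\|^2-C\|v\|^2,\qquad v\in\vcomp.
\]
\end{enumerate}

\begin{theorem}\label{T:main}
Let $V$ be a potential satisfying {\rm(LS)}. Suppose that there are $q\in\mathscr{M}$ and a compact, possibly empty, set $K\subset M$ such that
\begin{equation}\label{E:lower}
\|\nabla v\|^2+(Vv,v)\geq-(qv,v)
\end{equation}
for all $v\in\vcomp$ supported in $M\setminus K$. Then $H_V|_{\vcomp}$ is essentially self-adjoint.
\end{theorem}

For $\varepsilon<1$, the next statement is Theorem~2.2 of~\cite{Mil}. The case $\varepsilon=1$ answers the question from~\cite{bms} for $D=\nabla$, under the local hypotheses of~\cite{Mil}.

\begin{cor}\label{C:first}
Let $V=V_1-V_2$, where $0\leq V_1,V_2\in\lloc^2(\End\vbn)$. Suppose that for each $x\in M$ there is a function $\phi\in\mcomp$, with $0\leq\phi\leq1$ and $\phi=1$ near $x$, such that
\begin{enumerate}
\item[(i)] for some $0<\delta\leq1$ and $C\in\mathbb{R}$, and all $v\in\vcomp$,
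\[
(H_{\phi V}v,v)\geq\delta(H_{\phi V_1}v,v)-C\|v\|^2;
\]
\item[(ii)] $H_{\phi V}|_{\vcomp}$ is essentially self-adjoint.
\end{enumerate}
If~{\rm(\ref{E:eps})} holds for some $\varepsilon\in[0,1]$ and $q\in\mathscr{M}$, then $H_V|_{\vcomp}$ is essentially self-adjoint.
\end{cor}

Let $p(t,x,y)$ be the minimal heat kernel of $M$, corresponding to $e^{-t\Delta}$. The \emph{contractive Dynkin class} $\mathcal{D}(M)$ consists of the Borel functions $f$ such that
\[
\sup_{x\in M}\int_0^t\int_Mp(s,x,y)|f(y)|\,d\mu(y)\,ds<1\quad\text{for some }t>0.
\]
A potential is \emph{$\mathcal{D}_{\loc}$-decomposable} if $V=V_1-V_2$, where $0\leq V_1,V_2\in\lloc^2(\End\vbn)$ and $1_G|V_2|\in\mathcal{D}(M)$ for every compact $G$. Here $1_G$ is the indicator function of $G$ and $|V_2|$ is the fiberwise operator norm. The next statement contains Corollaries~2.6 and~2.8 of~\cite{Mil}.

\begin{cor}\label{C:dynkin}
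Let $V$ be $\mathcal{D}_{\loc}$-decomposable. Suppose that~{\rm(\ref{E:lower})} holds, with some $q\in\mathscr{M}$, for all $v\in\vcomp$ supported outside some compact set. Then $H_V|_{\vcomp}$ is essentially self-adjoint.
\end{cor}

Finally, Vul's class $\mathscr{V}$ consists of the positive functions $F\in C^1(0,\infty)$ with three properties: $F'$ is increasing; $tF'(t)/F(t)$ has a finite limit $\gamma>1$ as $t\to\infty$; and the inverse function $h$ of $F'$ satisfies $\int^{\infty}h(s)s^{-2}\,ds=\infty$.

\begin{theorem}\label{T:radial}
Let $(M,g)$ be geodesically complete and let $V$ be $\mathcal{D}_{\loc}$-decomposable. Let $\alpha\colon(0,\infty)\to(0,\infty)$ be such that $t\alpha(t)$ belongs to $\mathscr{V}$, and suppose that
\[
(H_Vv,v)\geq-\int_M\alpha(r)^2|v|^2\,d\mu,\qquad v\in\vcomp.
\]
Then $H_V|_{\vcomp}$ is essentially self-adjoint.
\end{theorem}

Under the same hypotheses, Theorem~2.7 of~\cite{Mil} asserts that $H_V|_{\vcomp}$ is either essentially self-adjoint or has no self-adjoint extension. Thus the second alternative never occurs.

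\section{Lemmas used in the proof of Theorem~\ref{T:main}}\label{S:lemmas}

The first lemma reduces local computations to smooth sections.

\begin{lemma}\label{L:local}
Assume {\rm(LS)} and let $u\in\Dom(H_{\max})$. Then $u\in W^{1,2}_{\loc}(\vbn)$. Moreover, for each compact $G\subset M$ there are $v_n\in\vcomp$ such that $v_n\to u$, $\nabla v_n\to\nabla u$ and $H_Vv_n\to H_Vu$ in $L^2$ over $G$.
\end{lemma}

\begin{proof}
For real $\chi\in\mcomp$, let $P_\chi$ be the commutator $[\bo,\chi]$. It is a formally skew-adjoint first-order operator with coefficients supported in $\supp d\chi$, so $\|P_\chi v\|\leq c_\chi\|v\|_1$.

Take $U,W,\delta,C$ as in (LS), and let $S$ be the closure of $(H_W+C+1)|_{\vcomp}$. Then $S\geq1$ is self-adjoint and $\delta\|v\|_1^2\leq\|S^{1/2}v\|^2$ on $\vcomp$. Since $\vcomp$ is a core for $S$, and hence for $S^{1/2}$, this inequality extends to $\Dom(S^{1/2})$, and $\Dom(S^{1/2})\subset W^{1,2}(\vbn)$.

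For real $\chi\in C_c^{\infty}(U)$ and $v\in\vcomp$ we have
\begin{equation}\label{E:dual}
(\chi u,H_Wv)=(u,\chi H_Vv)=(\chi H_Vu,v)-(u,P_\chi v).
\end{equation}
Hence $|(\chi u,Sv)|\leq c\|S^{1/2}v\|$ for $v\in\vcomp$, and by closure for $v\in\Dom(S)$. Taking $v=S^{-1/2}y$, we get $|(\chi u,S^{1/2}y)|\leq c\|y\|$ for all $y\in\Dom(S^{1/2})$. So $\chi u\in\Dom(S^{1/2})$, which proves that $u\in W^{1,2}_{\loc}(\vbn)$. Now $P_\chi u\in L^2(\vbn)$, and~(\ref{E:dual}) says that
\begin{equation}\label{E:dom}
\chi u\in\Dom(S^*)=\Dom(S),\qquad H_W(\chi u)=\chi H_Vu+P_\chi u.
\end{equation}

Cover $G$ by finitely many such sets $U_m$, with corresponding $W_m$ and $S_m$. Choose real $\phi_m,\chi_m\in C_c^{\infty}(U_m)$ with $\sum_m\phi_m=1$ near $G$ and $\chi_m=1$ near $\supp\phi_m$. By~(\ref{E:dom}) there are $w_{m,n}\in\vcomp$ converging to $\chi_mu$ in the graph norm of $S_m$, and therefore in $\|\cdot\|_1$. The sections $v_n:=\sum_m\phi_mw_{m,n}$ converge to $\sum_m\phi_mu$ in $\|\cdot\|_1$, and
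\[
H_Vv_n=\sum_m\bigl(\phi_mH_{W_m}w_{m,n}+P_{\phi_m}w_{m,n}\bigr)\longrightarrow\sum_m\bigl(\phi_mH_Vu+P_{\phi_m}u\bigr)
\]
in $L^2(\vbn)$. On $G$ the two limits equal $u$ and $H_Vu$, because $\sum_m\phi_m=1$ near $G$.
\end{proof}

The second lemma bounds the current. Neither $V$ nor $\nabla u$ occurs on the right hand side of~(\ref{E:current}), except through $H_Vu$.

\begin{lemma}\label{L:current}
Under the hypotheses of Theorem~\ref{T:main}, let $u\in\Dom(H_{\max})$. Let $f$ and $\theta$ be real locally Lipschitz functions, with $\supp f$ compact. Then
\begin{equation}\label{E:flux}
\IM(H_Vu,fu)=\int\langle df,J_u\rangle\,d\mu.
\end{equation}
If $\supp f\subset M\setminus K$, then also
\begin{equation}\label{E:current}
2\left|\int f^2\langle d\theta,J_u\rangle\,d\mu\right|\leq\RE(H_Vu,f^2u)+\int\bigl(|df|^2+f^2|d\theta|^2+qf^2\bigr)|u|^2\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
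By Lemma~\ref{L:local} with $G=\supp f$, we may assume that $u\in\vcomp$. Then~(\ref{E:flux}) is the imaginary part of
\[
(H_Vu,fu)=(\nabla u,f\nabla u)+(\nabla u,df\otimes u)+(Vu,fu).
\]

Next put $w:=e^{i\theta}fu$. This is a Lipschitz section with compact support in $M\setminus K$. Its mollifications converge to it uniformly and in $\|\cdot\|_1$, and $V+q$ is locally integrable, so~(\ref{E:lower}) holds for $w$. From $\nabla w=e^{i\theta}(f\nabla u+df\otimes u+if\,d\theta\otimes u)$ we get, almost everywhere,
\[
|\nabla w|^2=\RE\langle\nabla u,\nabla(f^2u)\rangle+\bigl(|df|^2+f^2|d\theta|^2\bigr)|u|^2+2f^2\langle d\theta,J_u\rangle.
\]
Adding $\langle(V+q)w,w\rangle=f^2\langle(V+q)u,u\rangle$ and integrating, we obtain
\[
0\leq\RE(H_Vu,f^2u)+\int\bigl(|df|^2+f^2|d\theta|^2+qf^2\bigr)|u|^2\,d\mu+2\int f^2\langle d\theta,J_u\rangle\,d\mu.
\]
This inequality for $\theta$ and for $-\theta$ gives~(\ref{E:current}).
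\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Let $H_{\max}u=\pm iu$. We must show that $u=0$.

Let $\rho$ be the $g_q$-distance from $x_0$. Since $q\in\mathscr{M}$, the sublevel sets of $\rho$ are compact, the functions $\rho$ and $\ln q=-2\ln(q^{-1/2})$ are locally Lipschitz, and almost everywhere
\begin{equation}\label{E:grad}
|d\rho|\leq q^{-1/2},\qquad|d\ln q|\leq2Lq^{1/2}.
\end{equation}
Fix $R>0$ with $\rho<R$ on $K$. For integers $k>R$ define
\[
\zeta_k(s):=\max\{0,\min\{1,s-R,k-s\}\},\qquad Z_k(s):=\int_s^{\infty}\zeta_k(t)^2\,dt.
\]
Formula~(\ref{E:flux}) with $f=Z_k(\rho)$ gives
\begin{equation}\label{E:mass}
\int Z_k(\rho)|u|^2\,d\mu=\left|\int\zeta_k(\rho)^2\langle d\rho,J_u\rangle\,d\mu\right|.
\end{equation}

To estimate the right hand side, let $\beta(t):=\cos(\pi t/2)$ for $|t|\leq1$ and $\beta(t):=0$ otherwise. For $j=0,1,2,\dots$ put
\[
f_j:=\zeta_k(\rho)\,\beta(\ln q-j),\qquad\theta_j:=e^j\rho,\qquad E_j:=\{|\ln q-j|<1\}.
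\]
Each $f_j$ is supported in the compact set $\{R\leq\rho\leq k\}\subset M\setminus K$, and only finitely many $f_j$ are non-zero. Since $\ln q\geq0$ and $\cos^2+\sin^2=1$,
\begin{equation}\label{E:partition}
\sum_jf_j^2=\zeta_k(\rho)^2,\qquad\sum_j1_{E_j}\leq2.
\end{equation}
Outside $E_j$ we have $f_j=0$, and hence $df_j=0$ almost everywhere. On $E_j$ we have $e^{j-1}<q<e^{j+1}$, so~(\ref{E:grad}) and $q\geq1$ yield
\[
|df_j|\leq(\pi L+1)q^{1/2},\qquad|d\theta_j|\leq e\,q^{1/2}.
\]
Consequently, with $c:=e\bigl((\pi L+1)^2+e^2+1\bigr)$,
\[
|df_j|^2+f_j^2|d\theta_j|^2+qf_j^2\leq c\,e^j\,1_{E_j}.
\]
We apply~(\ref{E:current}) to $f_j$ and $\theta_j$, note that $\RE(H_Vu,f_j^2u)=0$, and divide by $e^j$:
\[
2\left|\int f_j^2\langle d\rho,J_u\rangle\,d\mu\right|\leq c\int_{E_j}|u|^2\,d\mu.
\]
Summing over $j$ and using~(\ref{E:mass}) and~(\ref{E:partition}), we arrive at
\[
\int Z_k(\rho)|u|^2\,d\mu\leq c\|u\|^2.
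\]
The constant $c$ does not depend on $k$, whereas $Z_k(s)$ increases to $\infty$ as $k\to\infty$, for every $s$. By monotone convergence, $u=0$ almost everywhere.\hfill$\square$

\section{Proofs of Corollaries~\ref{C:first} and~\ref{C:dynkin}}\label{S:cor}

In Corollary~\ref{C:first}, hypotheses (i) and (ii) give (LS) with $W=\phi V$, because $\phi V_1\geq0$. Since $\varepsilon\leq1$, inequality~(\ref{E:eps}) implies~(\ref{E:lower}) with $K=\emptyset$. Hence Theorem~\ref{T:main} applies.\hfill$\square$

\medskip

In Corollary~\ref{C:dynkin}, the metric $g$ is complete because $q\in\mathscr{M}$. Given $x\in M$, choose $\phi\in\mcomp$ with $0\leq\phi\leq1$ and $\phi=1$ near $x$. Then $|\phi V_2|\leq1_{\supp\phi}|V_2|$, so $|\phi V_2|\in\mathcal{D}(M)$. By Lemma~\ref{L:Gun}, the potential $W=\phi V_1-\phi V_2$ has the properties required in (LS), with $\delta=1-a$. Again Theorem~\ref{T:main} applies.\hfill$\square$

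\section{Proof of Theorem~\ref{T:radial}}\label{S:radial}

By Corollary~\ref{C:dynkin}, it suffices to find $q\in\mathscr{M}$ equal to $\alpha(r)^2$ outside a compact set. Put $F(t):=t\alpha(t)$. We have $t\alpha'/\alpha=tF'/F-1\to\gamma-1>0$, and in particular $\alpha(t)\to\infty$. So there is $T>0$ such that $\alpha\geq1$ and $0\leq t\alpha'/\alpha\leq\gamma$ on $[T,\infty)$. On this interval,
\[
|(1/\alpha)'|\leq\gamma/T,\qquad F'=\alpha+t\alpha'\geq\alpha.
\]
For $s>F'(T)$, the number $h(s)-T$ is the length of the interval $\{t>T\colon F'(t)<s\}$. By Tonelli's theorem and the definition of $\mathscr{V}$,
\begin{equation}\label{E:sears}
\int_T^{\infty}\frac{dt}{\alpha(t)}\geq\int_T^{\infty}\frac{dt}{F'(t)}=\int_{F'(T)}^{\infty}\frac{h(s)-T}{s^2}\,ds=\infty.
\end{equation}

Define $q:=\alpha(\max\{r,T\})^2$. Then $q\geq1$, and $q^{-1/2}$ is Lipschitz with constant $\gamma/T$. Since $r$ is $1$-Lipschitz, every curve from $x_0$ to $x$ has $g_q$-length at least
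\[
\int_0^{r(x)}\frac{dt}{\alpha(\max\{t,T\})}.
\]
By~(\ref{E:sears}), closed $g_q$-balls are $g$-bounded, and they are therefore compact because $g$ is complete. Thus $q\in\mathscr{M}$, and $q=\alpha(r)^2$ outside the compact set $\{r\leq T\}$.\hfill$\square$

\appendix
\section{An auxiliary result}

The following facts about semibounded operators are Lemma~VII.4 and Theorem~XII.1 of~\cite{Guneysu}, stated in our normalization; see also~\cite{GP} for the Kato class. As in~\cite{Mil}, they are applied only to compactly supported potentials.

\begin{lemma}\label{L:Gun}
Let $(M,g)$ be geodesically complete, and let $W=W_1-W_2$, where $0\leq W_1,W_2\in\lloc^2(\End\vbn)$ and $|W_2|\in\mathcal{D}(M)$. Then there are $0\leq a<1$ and $C\geq0$ such that
\[
(W_2v,v)\leq a\|\nabla v\|^2+C\|v\|^2,\qquad v\in\vcomp,
\]
and $H_W|_{\vcomp}$ is essentially self-adjoint.
\end{lemma}

\end{document}
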